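# Resonances of all orders and energy transfer times in the nonlinear quadratic Kelvin lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the resonances of the quadratic Kelvin (mass-in-mass) lattice and prove how fast they move energy at small amplitude. Two types of resonant triad occur, and we find the exact parameter region of each. In particular, triads with two optical waves exist if and only if $\chi_q/m_q\ge\chi_r/m_r$. Let $\epsilon^2$ be the total energy. Where there are no triads, moving a fixed fraction of it between the branches takes a time at least of order $\epsilon^{-2}$, uniformly in the number $N$ of cells. For all other parameters, a time of order $\epsilon^{-4/3}$ suffices along a sequence of lattices. For every mass ratio and almost every stiffness ratio we also determine the resonances of all orders, for all $N$. They include a new family of quartets, whose coupling we compute, but none of them exchanges energy between the branches. The branch energies then stay frozen for longer than any given power of $1/\epsilon$, below a threshold that is only polynomially small in $N$.

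## INTRODUCTION

Attaching a resonator to each mass of a chain is the simplest way to build a mechanical metamaterial. The resulting Kelvin lattice has an acoustical and an optical branch, separated by a gap [1]. With nonlinear springs the branches can exchange energy, so it matters for which parameters they do so, and how quickly.

Pezzi, Comito, Bustamante and Onorato [2] wrote the lattice with quadratic forces in normal variables. They exhibited resonant triads for particular parameters and a family of resonant quartets for even $N$. Their simulations with $N=4$ showed the quartets acting more slowly than the triads. With fixed ends, they observed recurrence for acoustical initial data but not for optical data. Resonant exchange in such lattices has also been studied by multiple scales [3].

More is known about related chains. The resonances of the Fermi-Pasta-Ulam-Tsingou (FPUT) chain are studied in [4,5], and it was recently stressed in [6] that its pairing resonances conserve the energy of each pair $\pm k$. In the diatomic chain, triads exist for mass ratios up to 3 [7], and a given triple of wavenumbers resonates at no more than one mass ratio [8]; see also [9]. Freezing of the optical energy has been proved for that chain when the mass ratio is large [10–12], in [12] even in the thermodynamic limit.

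Here we replace the examples of [2] by a classification, and we prove bounds on the time scales. No ratio of masses or stiffnesses is assumed to be large. The main new ingredients are a sum-of-squares identity satisfied by every triad and a small-divisor bound valid for all $N$ at once. The normal form arguments are classical. The use of a parameter to avoid resonances follows the strategy developed for wave equations in [13,14], and we take from [14] the idea of controlling small divisors by a Łojasiewicz inequality.

Section I recalls the linear problem. Section II classifies the resonances and computes the four-wave coupling. Section III treats the transfer of energy, and Sec. IV concludes. Two technical steps are carried out in the appendices.

## I. THE LINEAR KELVIN LATTICE

### A. Hamiltonian and parameters

Consider a periodic chain of $N\ge2$ masses $m_q$, with displacements $q_j$, joined by springs $\chi_q$. Each carries a mass $m_r$, with displacement $r_j$, on a spring $\chi_r$. With $u_j=q_{j+1}-q_j$ and $v_j=q_j-r_j$, the harmonic energy is

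$$H_0=\frac12\sum_j\left(m_q\dot q_j^2+m_r\dot r_j^2+\chi_qu_j^2+\chi_rv_j^2\right).$$

We set the total momentum to zero and define

$$\mu=\frac{m_r}{m_q},\qquad \lambda^2=\frac{\chi_q/m_q}{\chi_r/m_r},\qquad M=1+\mu .$$

We use units with $m_r=\chi_r=1$, so that $\chi_q=\lambda^2/\mu$.

### B. The dispersion relation

For a wavenumber $\kappa$, let $\xi=2|\sin(\kappa/2)|$ and $\omega=\lambda\xi$. The optical ($+$) and acoustical ($-$) frequencies are [2]

$$\Omega^\pm(\omega)=\frac{F(\omega)\pm F(-\omega)}2,\qquad F(\omega)=\sqrt{(\omega+1)^2+\mu}. \tag{1}$$

They satisfy $0\le\Omega^-<1<\sqrt M\le\Omega^+$, and on both branches

$$\omega^2=\Omega^2\left(1+\frac{\mu}{1-\Omega^2}\right)=\Omega^2\,\frac{M-\Omega^2}{1-\Omega^2}. \tag{2}$$

Differentiation gives $(\Omega^\pm)''=\frac\mu2\left[F(\omega)^{-3}\pm F(-\omega)^{-3}\right]$. Hence, on $\omega\ge0$, the slope $(\Omega^+)'$ increases strictly from $0$ to $1$, and $(\Omega^-)'$ decreases strictly from $M^{-1/2}$ to $0$. By (2), $\Omega^\pm(\omega)/\omega$ is strictly decreasing.

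### C. Normal variables

On the lattice, $\kappa=2\pi k/N$ with $k$ taken modulo $N$. A mode is a pair $n=(k,s)\neq(0,-)$, also written $k^s$. Put $\beta_n=(1-\Omega_n^2)^{-1}$ and $m_n=m_q+\beta_n^2$. In the normal variables $a_n$ of [2],

$$u_j=\frac1{\sqrt N}\sum_n U_na_ne^{i\kappa j}+\text{c.c.},\qquad v_j=\frac1{\sqrt N}\sum_n W_na_ne^{i\kappa j}+\text{c.c.},$$

$$U_n=\frac{e^{i\kappa}-1}{\sqrt{2m_n\Omega_n}},\qquad W_n=\frac{1-\beta_n}{\sqrt{2m_n\Omega_n}}\neq0 .$$

The Poisson bracket is fixed by $\{a_n,a_n^*\}=-i$. With $b_n=\sqrt{\Omega_n}\,a_n$, the mode energies are $\mathcal E_n=|b_n|^2$, and $H_0=\sum_n\mathcal E_n$. The optical energy is $E^+=\sum_k\mathcal E_k^+$.

Normal modes are orthogonal with respect to the potential energy. Thus for $k\ne0$ the two vectors $(\sqrt{\chi_q}\,\xi,\,1-\beta_n)/(\sqrt{m_n}\,\Omega_n)$, $s=\pm$, form an orthogonal matrix. This gives

$$\chi_q|U_n|^2+W_n^2=\frac{\Omega_n}2,\qquad \chi_q|U_k^+U_k^-|=|W_k^+W_k^-|, \tag{3}$$

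$$\sum_s\frac{2\chi_q|U_n|^2}{\Omega_n}=\sum_s\frac{2W_n^2}{\Omega_n}=1,\qquad \sum_s\frac{U_nW_n}{\Omega_n}=0. \tag{4}$$

The first identity in (3) also holds for the mode $0^+$, where $U=0$.

## II. THE NONLINEAR KELVIN LATTICE

### A. Equations of motion

The Hamiltonian is $H=H_0+H_3$, with $H_3=\frac\alpha3\sum_j(u_j^3+v_j^3)$ and $\alpha\ne0$. Unless stated otherwise, positive constants $c,C$ depend only on $\lambda,\mu,\alpha$.

We have $|H_3|\le CH_0^{3/2}$. By conservation of $H$ and continuity, there is an $\epsilon_0\le1$, independent of $N$, such that $H_0(0)=\epsilon^2\le\epsilon_0^2$ implies

$$H_0(t)\le2\epsilon^2,\qquad H_0(t)=\epsilon^2+O(\epsilon^3)\qquad\text{for all }t. \tag{5}$$

We call these the solutions of energy $\epsilon^2$. By (5), a change of $E^+$ of order $\epsilon^2$ is a transfer between the branches.

A *leg* $\ell=(n,\sigma)$ stands for $a_\ell=a_n$ if $\sigma=+$, and for $a_\ell=a_n^*$ if $\sigma=-$. The same convention defines $b_\ell$, $U_\ell$ and $W_\ell$. The leg carries wavenumber $k_\ell=\sigma k$ and frequency $\nu_\ell=\sigma\Omega_n$.

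For a monomial, let the *mismatch* $\nu$ be the sum of $\nu_\ell$ over its legs, and let $\nu^+$ be the sum over its optical legs. Then $\{H_0,\cdot\}$ multiplies the monomial by $i\nu$, and $\{E^+,\cdot\}$ multiplies it by $i\nu^+$.

Summing over ordered triples of legs with $k_1+k_2+k_3\equiv0$,

$$H_3=\frac{\alpha}{3\sqrt N}\sum V_{123}\,a_1a_2a_3=\frac1{\sqrt N}\sum h_{123}\,b_1b_2b_3,\qquad V_{123}=U_1U_2U_3+W_1W_2W_3. \tag{6}$$

By (3), $|h_{123}|\le C$. The wavenumber condition makes $U_1U_2U_3$ purely imaginary, so

$$|V_{123}|\ge|W_1W_2W_3|>0. \tag{7}$$

### B. Three-wave resonances

We first allow real wavenumbers. A *triad* consists of three modes with $\kappa_3=\kappa_1+\kappa_2 \pmod{2\pi}$ and $\Omega_3=\Omega_1+\Omega_2$. The numbers $\xi_1,\xi_2,\xi_3$ are the sides of the possibly degenerate triangle with vertices $1,e^{i\kappa_1},e^{i\kappa_3}$. In particular $\omega_3\le\omega_1+\omega_2$.

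Since $\Omega^\pm$ increases and $\Omega^\pm/\omega$ decreases strictly, three modes on the same branch satisfy $\Omega_3<\Omega_1+\Omega_2$. (This is immediate if mode 1 or 2 is $0^+$.) Mode 3 has the highest frequency, so only two types remain:

$$\text{type I: }\ \Omega_1^-+\Omega_2^-=\Omega_3^+,\qquad\qquad\text{type II: }\ \Omega_1^-+\Omega_2^+=\Omega_3^+ .$$

**Type I.** A necessary condition is $2\Omega^-(2\lambda)\ge\sqrt M$. It is also sufficient, because we can then choose $\kappa$ such that

$$\kappa^-+(-\kappa)^-\to0^+,\qquad 2\Omega^-=\sqrt M. \tag{8}$$

By (2), the condition says that $M<4$ and $4\lambda^2\ge 3M^2/[4(4-M)]$. For given wavenumbers, $\Omega_1^-+\Omega_2^--\Omega_3^+$ is strictly concave in $\lambda$, so it vanishes at most twice.

**Type II.** Comparing band edges does not decide this case. Define

$$z=\tfrac12\sum_i\Omega_i^2-3,\qquad D=\prod_i(1-\Omega_i^2),\qquad D_M=\prod_i(M-\Omega_i^2).$$

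In Appendix A we show that every triad obeys

$$(\lambda^2-1)\,D\,D_M=\lambda^2\left[(D-\mu z)^2+\mu D\,(z-\mu)^2\right]. \tag{9}$$

With one acoustical and two optical modes, $D>0$ and $D_M\ge0$. If $D_M>0$, then (9) forces $\lambda\ge1$.

If $D_M=0$, then mode 2 is $0^+$ and $\omega_1=\omega_3$. The frequency condition becomes $F(-\omega_1)=\sqrt M$, that is, $\omega_1=2$. As $\omega_1\le2\lambda$, again $\lambda\ge1$. Conversely, for $\lambda\geq1$ this very case supplies a triad:

$$\kappa^-+0^+\to\kappa^+,\qquad\omega=2. \tag{10}$$

A type II triad clearly needs $\xi_3>\xi_2$. For such wavenumbers,

$$\frac{\Omega_3^+-\Omega_2^+-\Omega_1^-}{\lambda}=\int_{\xi_2}^{\xi_3}(\Omega^+)'(\lambda\xi)\,d\xi-\int_0^{\xi_1}(\Omega^-)'(\lambda\xi)\,d\xi. \tag{11}$$

As $\lambda$ goes from $0$ to $\infty$, this increases strictly from $-\xi_1/\sqrt M$ to $\xi_3-\xi_2$. It therefore vanishes exactly once. We have proved the following.

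> **Result 1.** Every triad is of type I or II, and its coupling is nonzero. Moreover,
> $$\text{type I exists}\iff16(3-\mu)\lambda^2\ge3(1+\mu)^2,\qquad\text{type II exists}\iff\lambda\ge1 .$$
> For fixed $\mu$ and fixed wavenumbers, type I occurs for at most two values of $\lambda$. Type II occurs for exactly one value if $\xi_3>\xi_2$, and never otherwise. Hence, for given $N$ and $\mu$, the lattice has triads for at most $3N^2$ values of $\lambda$.

We call the set where both inequalities fail the *triad-free region*. The type II threshold does not depend on $\mu$. The choice $\lambda=\mu=1$ used in [2] lies exactly on it.

We shall need a quantitative form of the threshold. The zero of (11) lies in $\lambda\ge1$, so (11) is nonpositive at $\lambda=1$. Now fix $\lambda<1$. The ratio $(\Omega^+)'(\lambda\xi)/(\Omega^+)'(\xi)$ is continuous and less than 1 on $(0,2]$, and tends to $\lambda$ as $\xi\to0$. It is thus bounded by some $\theta<1$. Also $(\Omega^-)'(\lambda\xi)\ge(\Omega^-)'(\xi)$. Comparing the integrals in (11) with their values at $\lambda=1$, we obtain

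$$|\Omega_3^+-\Omega_2^+|\le\theta\,\Omega_1^-\qquad\text{whenever }\kappa_3=\kappa_2\pm\kappa_1 . \tag{12}$$

### C. Resonances of higher order

We return to finite $N$. A collection of legs is *resonant* if $\sum k_\ell\equiv0$ and $\nu=0$. We call it *paired* if, for each branch and each class $\{k,-k\}$, it has as many legs with $\sigma=+$ as with $\sigma=-$. Paired collections have $\nu=0$ for all parameters.

Take an unpaired collection of at most $R$ legs, with no condition on wavenumbers. By (1), its mismatch has the form

$$\nu(\lambda)=c_0\sqrt M+\sum_{i=1}^Lc_iF(\lambda x_i),\qquad L\le2R. \tag{13}$$

The $x_i$ are distinct nonzero numbers of the form $\pm2\sin(\pi k/N)$. The coefficients lie in $\frac12\mathbb Z\cap[-R,R]$, and $c_1,\dots,c_L$ are nonzero. If $L=0$, then $|\nu|\ge\sqrt M$. For $L\ge1$, consider

$$P(\lambda;x)=\prod_{\eta\in\{\pm1\}^L}\Big(c_0\sqrt M+\sum_i\eta_ic_iF(\lambda x_i)\Big). \tag{14}$$

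This is even in each square root. It is therefore a polynomial in $\lambda$ and $x$, of degree at most $4^R$ in $\lambda$.

For any distinct nonzero real $x_i$, the polynomial $P(\cdot\,;x)$ is not zero. Otherwise one of its analytic factors would vanish identically. Continue that factor around the point $\lambda=(-1+i\sqrt\mu)/x_1$. This is a simple zero of $F(\lambda x_1)^2$, while the zeros of the other radicands have real parts $-1/x_i\neq-1/x_1$. Only the first root changes sign, and subtraction gives $c_1F(\lambda x_1)\equiv0$, which is false.

Thus $\nu(\lambda)$ has finitely many zeros, and they are algebraic if $\mu$ is. Appendix B makes the argument quantitative, which gives part (b) below.

> **Result 2.** Fix $\mu>0$.
>
> (a) For each $N$ and $R$, and all but finitely many $\lambda$, every resonance of at most $R$ waves is paired. If $\mu$ is algebraic and $\lambda$ is transcendental, this holds for all $N$ and $R$.
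>
> (b) There is a set $\Lambda_\mu\subset(0,\infty)$ of full measure with the following property. For each $\lambda\in\Lambda_\mu$ and each $R$, there are $\gamma,A>0$ such that
> $$|\nu|\ge\gamma N^{-A} \tag{15}$$
> for every $N$ and every unpaired collection of at most $R$ legs.

For $\lambda\in\Lambda_\mu$, the resonances are therefore exactly the paired collections that satisfy the wavenumber condition. None has odd order.

A paired quartet sends $k^s,l^{s'}$ to $(\pm k)^s,(\pm l)^{s'}$. Reversing only $k$ requires $2k\equiv0$, which changes nothing, and likewise for $l$. Reversing both requires $2(k+l)\equiv0$. So the nontrivial quartets all belong to two families:

$$k^s+(\tfrac N2-k)^{s'}\to(-k)^s+(\tfrac N2+k)^{s'}\qquad(N\text{ even}), \tag{16}$$

$$k^++(-k)^-\to(-k)^++k^-\qquad(2k\not\equiv0). \tag{17}$$

Family (16) is the one given in [2]. Family (17) is not listed there. It needs two branches, and it exists for every $N\ge3$, odd or even.

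### D. The four-wave coupling

In this subsection $N$ is fixed, constants may depend on it, and the lattice has no triad. Let $S$ be obtained from $H_3$ by multiplying each monomial by $i/\nu$. Then $\{H_0,S\}=-H_3$, and the time-one flow of $S$ turns $H$ into $H_0+\frac12\{H_3,S\}+O(|a|^5)$. A second such transformation removes the nonresonant quartic terms and leaves $H_0+Z+O(|a|^5)$.

Computing the bracket gives the usual second-order formula (cf. [15]). For four resonant legs,

$$\partial_1\partial_2\partial_3\partial_4Z=-\frac{4\alpha^2}N\sum_{\{12|34\}}\ \sum_{\ell}\frac{V_{12\ell}\,V_{34\bar\ell}}{\Omega_\ell+\sigma_\ell(\nu_1+\nu_2)}. \tag{18}$$

The outer sum is over the three splittings into pairs. The inner sum is over legs with $k_\ell\equiv-k_1-k_2$, and $\bar\ell$ is the conjugate leg.

For (17), take the legs $a_k^+,\ a_{-k}^-,\ a_{-k}^{+*},\ a_k^{-*}$, in this order, and put $w=(W_k^+W_k^-)^2$.

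- The splittings $\{12|34\}$ and $\{14|23\}$ carry zero wavenumber and frequencies $F(\pm\omega_k)$. The only intermediate mode is $0^+$, for which $U=0$ and $W^2=\sqrt M/2$. Together they contribute
$$\frac{wM}{M-F(\omega_k)^2}+\frac{wM}{M-F(-\omega_k)^2}=\frac{2Mw}{4-\omega_k^2}.$$
Here $\omega_k\ne2$, because (10) is excluded.
- The splitting $\{13|24\}$ carries wavenumber $2k\not\equiv0$ and zero frequency. By (4) and then (3), it contributes $w+|U_k^+U_k^-|^2/\chi_q=w(1+\chi_q^{-3})$.

The coefficient of the quartet (17) in $Z$ is therefore

$$T_k=-\frac{4\alpha^2}{N}\,(W_k^+W_k^-)^2\left[1+\frac{\mu^3}{\lambda^6}+\frac{2(1+\mu)}{4-\omega_k^2}\right]. \tag{19}$$

It is nonzero whenever $\omega_k<2$, and for fixed $\mu$ it vanishes for only finitely many $\lambda$.

Now let $\mathcal E$ be any sum of mode energies, and set $G=\{\mathcal E,Z\}$. The quartic $G$ is invariant under the linear flow. The change of variables moves points by $O(\epsilon^2)$. In the new variables, and in the frame rotating with the linear flow, a solution moves with speed $O(\epsilon^3)$. For the initial datum $\epsilon\hat b$, with $H_0(\hat b)=1$, it follows that

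$$\mathcal E(t)-\mathcal E(0)=\epsilon^4G(\hat b)\,t+O\!\left(\epsilon^3+\epsilon^5|t|+\epsilon^6t^2\right). \tag{20}$$

If $G\not\equiv0$, choose $\hat b$ with $G(\hat b)\ne0$, and take $t=\tau\epsilon^{-2}$ with $\tau$ small. Then $\mathcal E$ changes by at least $c\epsilon^2$. This applies to $\mathcal E_k^+$ when $T_k\neq0$. The same change of variables gives $\dot{\mathcal E}=O(\epsilon^4)$ for every solution, and hence the upper bound below.

> **Result 3.** If the lattice with $N$ cells has no triad, every mode energy changes by at most $C_N(\epsilon^3+\epsilon^4|t|)$. If in addition $2k\not\equiv0$ and $T_k\ne0$, then for all small $\epsilon$ some solution changes $\mathcal E_k^+$ by at least $c_N\epsilon^2$ in a time of order $\epsilon^{-2}$.

## III. ENERGY TRANSFER AND RECURRENCE

### A. The triad-free region

We now seek estimates that are uniform in $N$. From (6),

$$\dot E^+=\frac i{\sqrt N}\sum\nu^+h_{123}\,b_1b_2b_3. \tag{21}$$

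Define $K=N^{-1/2}\sum\rho_{123}h_{123}b_1b_2b_3$. Here $\rho=0$ for three acoustical legs, $\rho=1$ for three optical legs, and $\rho=\nu^+/\nu$ otherwise. In the triad-free region $\rho$ is bounded uniformly in $N$:

- With one optical leg, $|\nu|\ge\sqrt M-2\Omega^-(2\lambda)>0$.
- With two optical legs of equal sign, $|\nu|\ge2\sqrt M-1$.
- With two optical legs of opposite signs, $\nu$ can be arbitrarily small, but (12) gives $|\rho|\le\theta/(1-\theta)$.

In all cases $\rho\nu=\nu^+$. Hence $\{K,H_0\}$ cancels (21), and

$$\frac d{dt}(E^++K)=\{K,H_3\}.$$

For functions on $\mathbb Z_N$ one has $\|f*f\|_2\le\|f\|_1\|f\|_2\le\sqrt N\|f\|_2^2$. So the gradients of $K$ and $H_3$ have $\ell^2$ norm at most $C\|b\|_2^2$. It follows that $|K|\le C\|b\|_2^3$ and $|\{K,H_3\}|\le C\|b\|_2^4$. Integrating and using (5),

$$|E^+(t)-E^+(0)|\le C(\epsilon^3+\epsilon^4|t|). \tag{22}$$

The time $\epsilon^{-2}$ cannot be improved over the whole region. Take $\lambda=\frac12$, $\mu=\frac43$ and $N=2$. These parameters are triad-free, and $\Omega_1^+=\sqrt3=3\Omega_1^-$. For the unpaired resonant monomial $(a_1^-)^3a_1^{+*}$, each splitting in (18) passes through $0^+$ only. The result is $-6\alpha^2(W_1^-)^3W_1^+M/(M-\frac43)\neq0$. Thus $\{E^+,Z\}\not\equiv0$, and (20) gives a transfer of order $\epsilon^2$ in a time of order $\epsilon^{-2}$.

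### B. Transfer by triads

Take lattice modes $1,2,3$ on the branches of type I or II, with $k_3\equiv k_1+k_2$. Suppose that their frequencies are at least $\delta>0$, that $\epsilon\le\delta/2$, and that

$$|\Omega_1+\Omega_2-\Omega_3|\le\epsilon/\sqrt N. \tag{23}$$

Constants may now depend on $\delta$. The monomial $b_1b_2b_3^*$ has $|\nu^+|\ge c$ and, by (7), $|h|\ge c$.

Share the energy $\epsilon^2$ equally among these modes, with phases to be chosen. (Modes 1 and 2 may coincide.) Then $\|b(0)\|_1\le\sqrt3\,\epsilon$. The linear flow preserves the $\ell^1$ norm, and the nonlinear term has $\ell^1$ norm at most $CN^{-1/2}\|b\|_1^2$. Let $b^{\rm lin}$ be the linear solution with the same datum. For $\tau$ small and $0\le t\le t_*=\tau\sqrt N/\epsilon$, Duhamel's formula gives

$$\|b(t)\|_1\le C\epsilon,\qquad\|b(t)-b^{\rm lin}(t)\|_1\le CN^{-1/2}\epsilon^2t .$$

Write the right side of (21) as $\mathcal P(b)$. Its coefficients are $O(N^{-1/2})$, so

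$$E^+(t_*)-E^+(0)=\int_0^{t_*}\mathcal P\big(b^{\rm lin}(t)\big)\,dt+O(\tau^2\epsilon^2).$$

The integral is a trigonometric polynomial in the initial phases $\varphi_i$. Only the monomial $b_1b_2b_3^*$ contributes to its coefficient of $e^{i(\varphi_1+\varphi_2-\varphi_3)}$. By (23), $|\nu|t_*\le\tau\le1$, so that coefficient has modulus at least $cN^{-1/2}\epsilon^3t_*=c\tau\epsilon^2$. The integral is at least this large in modulus for some choice of phases. Fixing $\tau$ small enough, we get

$$|E^+(t_*)-E^+(0)|\ge c\,\epsilon^2 . \tag{24}$$

An exact lattice triad satisfies (23) for every $\epsilon$. More generally, outside the triad-free region, (8) or (10) holds for some real $\kappa\not\equiv0$. By Dirichlet's approximation theorem, there are infinitely many $N$ with $|\kappa-2\pi k/N|\le2\pi N^{-2}$ for some integer $k$. The corresponding lattice modes have mismatch at most $C_1N^{-2}$, and their frequencies stay away from zero. So (23) holds with $\epsilon=C_1N^{-3/2}$, and then $t_*=\tau C_1^{1/3}\epsilon^{-4/3}$.

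> **Result 4.**
>
> (a) In the triad-free region, (22) holds for all $N$, all times and all solutions of energy $\epsilon^2\le\epsilon_0^2$.
>
> (b) For every other $(\lambda,\mu)$, there is a sequence of lattices and solutions, with $\epsilon\to0$, that transfer an energy $c\epsilon^2$ between the branches within a time $C\epsilon^{-4/3}$. Hence (22) holds uniformly in $N$ if and only if the parameters are triad-free.
>
> (c) If the lattice with $N$ cells has a triad, then for all small $\epsilon$ some solution transfers an energy $c_N\epsilon^2$ in a time of order $\epsilon^{-1}$.

Results 3 and 4(c) establish, at small amplitude, the two time scales that [2] associates with quartets and triads.

### C. Typical parameters and fixed ends

Fix $\lambda\in\Lambda_\mu$ and $R\ge3$; constants may now depend on $R$. Let $J$ be the energy of one class $\{k,-k\}$ on one branch. It commutes with every paired monomial.

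Measure a polynomial in $b,b^*$ by the sum $\|\cdot\|$ of the moduli of its coefficients. Then

$$\|\{f,g\}\|\le C\deg f\,\deg g\,\|f\|\,\|g\|,\qquad \|H_3\|\le CN^{3/2}.$$

We carry out Birkhoff's construction on formal power series. For $d=3,\dots,R$, take the unpaired monomials of degree $d$ in the current Hamiltonian and multiply each by $i/\nu$. Call their sum $S_d$, and apply $\exp\{\cdot\,,S_d\}$, which removes them. The composition $\mathcal T$ of these operators preserves brackets, and $\mathcal TH$ contains only paired monomials up to degree $R$.

Consequently $\{J,\mathcal TH\}$ has no terms of degree $\le R$, and neither has $\{\mathcal T^{-1}J,H\}$. Let $\Phi=J+\Phi_3+\dots+\Phi_R$ be the truncation of $\mathcal T^{-1}J$ at degree $R$. Then, exactly,

$$\dot\Phi=\{\Phi,H\}=\{\Phi_R,H_3\}.$$

Each $\Phi_d$ is built from $J$ and $H_3$ by a number of brackets and divisions that depends only on $R$. By (15), each division multiplies the norm by at most $N^A/\gamma$. So all these polynomials have norm bounded by a constant times a power of $N$. By (5), for some $B$,

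$$|\Phi-J|\le CN^B\epsilon^3,\qquad|\dot\Phi|\le CN^B\epsilon^{R+1}.$$

We integrate in time and sum over the classes, increasing $B$ by one.

The argument never uses the wavenumber condition, so it also covers fixed ends. There the frequencies are $\Omega^\pm\big(2\lambda\sin\frac{\pi k}{2N}\big)$ with $1\le k\le N-1$ [2]. They are distinct, and they occur in the periodic lattice with $2N$ cells, so (15) applies. The bound (5) is unchanged, and $\|H_3\|$ is still polynomially bounded in $N$. Each class now consists of a single mode.

> **Result 5.** For every $\mu>0$, $\lambda\in\Lambda_\mu$ and $R\ge3$, there are $B,C$ such that, for all $N$ and all solutions of energy $\epsilon^2\le\epsilon_0^2$,
> $$\sum_J|J(t)-J(0)|\le CN^B\left(\epsilon^3+\epsilon^{R+1}|t|\right).$$
> In particular, if $\epsilon\le N^{-2B}$, the energy of each branch changes by at most $C\epsilon^{5/2}$ for $|t|\le\epsilon^{2-R}$. With fixed ends, the same bounds hold for the individual mode energies.

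Result 4(b) shows that, outside the triad-free region, the restriction on $\epsilon$ in terms of $N$ cannot be dropped once $R\geq4$.

Result 5 also bears on the recurrence. For typical parameters and small energy, a chain with fixed ends keeps almost all its energy in the initially excited mode over these times, whether that mode is acoustical or optical. If the loss of recurrence seen in [2] occurs on such time scales, it must come from finite amplitude or from special parameter values. Our result does not cover that simulation.

## IV. CONCLUSIONS

The three-wave resonances of the quadratic Kelvin lattice are governed by two explicit inequalities. The same inequalities decide whether the branch energies are conserved up to times of order $\epsilon^{-2}$ uniformly in the size of the lattice.

Quartets play a different role from the one suggested in [2]. The families (16) and (17) are present for all parameters, and (17) generically acts on the time scale $\epsilon^{-2}$. But they only reverse directions of propagation. For almost every stiffness ratio, no exact resonance of any order moves energy between the branches of a finite lattice. Such transfer requires tuned parameters or near-resonances.

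All our dynamical statements concern small total energy. We do not treat the thermodynamic limit at fixed energy density, we do not compute the exponent $B$, and we do not claim that the exponent $4/3$ is optimal.

## Appendix A: The triad identity

For a triple $X$, let $Q(X)=4\sum_{i<j}X_iX_j-(\sum_iX_i)^2$. By Heron's formula, $Q$ evaluated on the squared sides of a triangle is 16 times its squared area. The triangle with sides $\xi_i$ is inscribed in the unit circle, so its area is $\xi_1\xi_2\xi_3/4$. With $w_i=\omega_i^2$, this gives

$$\lambda^2Q(w)=w_1w_2w_3. \tag{A1}$$

Put $X_i=\Omega_i^2$. The frequency condition gives $Q(X)=0$. The elementary symmetric functions of $X$ can thus be written $2p,\ p^2,\ \Pi$, with $\Pi>0$. Then $z=p-3$ and $D=(p-1)^2-\Pi$.

By (2), $w_i=X_i+\mu Y_i$ with $Y_i=X_i/(1-X_i)$. Therefore

$$Q(w)=4\mu\sum_iY_i(p-X_i)+\mu^2Q(Y).$$

Reducing to a common denominator,

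$$\sum_iY_i=\frac{3\Pi-2p(p-1)}D,\qquad\sum_{i<j}Y_iY_j=\frac{p^2-3\Pi}D .$$

It follows that

$$\sum_iY_i(p-X_i)=(p-1)\sum_iY_i+2p=\frac{\Pi z}D,$$

$$Q(Y)=\frac{\Pi\,(3\Pi-4p^2+12p-12)}{D^2}=-\frac{\Pi\,(3D+z^2)}{D^2}.$$

Also $w_1w_2w_3=\Pi D_M/D$ by (2). So (A1) becomes

$$\lambda^2\,\Gamma=DD_M,\qquad\Gamma=4\mu zD-\mu^2(3D+z^2). \tag{A2}$$

Finally, expanding $D_M=\prod_i(1-X_i+\mu)$ gives $D_M=D+\mu z(z+2)-\mu^2(2z+3)+\mu^3$. Hence

$$DD_M-\Gamma=(D-\mu z)^2+\mu D(z-\mu)^2 .$$

Multiplying by $\lambda^2$ and using (A2) yields (9).

## Appendix B: The small-divisor bound

We use two classical inequalities.

- *Łojasiewicz* [16, Cor. 2.6.7]. Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, and suppose that $f$ vanishes wherever $g$ does. Then $|f|^a\le C|g|$ for some $a,C>0$.
- *Remez* [17]. Let $P$ be a real polynomial of degree at most $d$, let $I$ be an interval, and let $\mathcal S\subset I$ have positive measure. Then $\sup_I|P|\le(4|I|/|\mathcal S|)^d\sup_{\mathcal S}|P|$.

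Fix $\mu$, $R$ and a compact interval $I\subset(0,\infty)$. Constants here depend only on these. Only finitely many vectors $(c_0,\dots,c_L)$ can occur in (13), whatever $N$ is.

For each such vector with $L\ge1$, let $g(x)$ be the largest modulus of the coefficients of $P(\cdot\,;x)$, for $x\in[-2,2]^L$. By Sec. II C, $g$ can vanish only where

$$f(x)=\prod_ix_i\prod_{i<j}(x_i-x_j)$$

vanishes. So $g\ge c|f|^a$.

Distinct numbers of the form $\pm2\sin(\pi k/N)$, zero included, differ by at least $4/N^2$. At lattice values of $x$ we thus have $g\ge cN^{-A_0}$, with $A_0$ independent of $N$. By equivalence of norms on polynomials of degree at most $d=4^R$, also $\sup_I|P|\ge cN^{-A_0}$.

The mismatch $\nu$ is one factor of (14), and the other factors are bounded on $I$. Hence $|P|\le C|\nu|$ on $I$, and the Remez inequality gives

$$\big|\{\lambda\in I:\ |\nu(\lambda)|<N^{-A}\}\big|\le CN^{(A_0-A)/d}.$$

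There are at most $CN^R$ collections of at most $R$ legs. With $A=A_0+d(R+2)$, the union of these sets has measure at most $CN^{-2}$. By the Borel–Cantelli lemma, almost every $\lambda\in I$ satisfies $|\nu|\ge N^{-A}$ for all large $N$ and all unpaired collections.

Remove also the countably many exceptional values of Result 2(a). The finitely many remaining $N$ are then covered by a suitable $\gamma>0$. Let $I$ exhaust $(0,\infty)$ and intersect the resulting sets over $R$. This defines $\Lambda_\mu$ and proves (15).
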